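\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LG}{\mathcal{L}}

\title{The list strong chromatic index is not linearly bounded by the strong chromatic index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong edge-coloring of a graph is an edge-coloring in which every color class is an induced matching. Let $\chi'_s(G)$ and $\chi'_{s,l}(G)$ denote the strong chromatic index of $G$ and its list version. Dai, Wang, Yang and Yu asked whether these two numbers are always equal. Hasanvand, and Lu\v{z}ar, M\'a\v{c}ajov\'a, Sot\'ak and \v{S}vecov\'a, found graphs for which they differ. In this paper, we show that even their ratio is unbounded: for every large $m$ there is a bipartite graph $G$ with $\chi'_s(G)=m$ and $\chi'_{s,l}(G)\ge \frac{1}{200}m\ln m$. Moreover, a logarithmic ratio occurs for distance-$t$ edge-coloring for every fixed $t\ge2$.
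\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $\chi(H)$ for the chromatic number of a graph $H$. The \emph{list chromatic number} $\chi_l(H)$ is the least $\ell$ such that, whenever each vertex is given a list of $\ell$ colors, $H$ can be properly colored from the lists.

The \emph{distance} between two edges of a graph $G$ is their distance in the line graph $\LG(G)$. For distinct edges, this is one more than the least distance between their ends. Let $\LG(G)^t$ be the graph on $E(G)$ in which two distinct edges are adjacent when their distance is at most $t$, and put
\[
\chi'_t(G)=\chi(\LG(G)^t),\qquad \chi'_{t,l}(G)=\chi_l(\LG(G)^t).
\]
For $t=2$ these are the \emph{strong chromatic index} $\chi'_s(G)$ and the \emph{list strong chromatic index} $\chi'_{s,l}(G)$. The independent sets of $\LG(G)^2$ are exactly the induced matchings of $G$.

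For $t=1$, the List Edge Coloring Conjecture asserts that the two parameters coincide, and Kahn \cite{Kahn} proved that they are asymptotically equal. Dai, Wang, Yang and Yu \cite{DWYY} asked whether they coincide for $t=2$. Negative answers were given by Hasanvand \cite{Has} and by Lu\v{z}ar, M\'a\v{c}ajov\'a, Sot\'ak and \v{S}vecov\'a \cite{LMSS}. For instance, the Petersen graph has $\chi'_s=5$ and $\chi'_{s,l}=7$ \cite{LMSS}. Further regular examples were found recently in \cite{Reg}. As far as we know, it has remained open whether an analogue of Kahn's theorem holds for strong edge-coloring, and even whether $\chi'_{s,l}(G)\le C\chi'_s(G)$ for an absolute constant $C$.

For powers of arbitrary graphs, no such constant exists. Kim and Park \cite{KP} constructed squares that are complete multipartite graphs with large parts. The list chromatic number of these squares exceeds the chromatic number by a logarithmic factor, by a theorem of Alon \cite{Alon}. Kosar, Petrickova, Reiniger and Yeager \cite{KPRY} obtained a logarithmic factor for every power. These constructions do not give powers of line graphs. In a power of a line graph, the edges that are used to create conflicts have to be colored too, and they may need more colors than the edges one is interested in.

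In this paper, we show that no constant $C$ exists for strong edge-coloring. Our main theorem is the following.

\begin{theorem}\label{main}
There is an integer $q_0$ such that, for all integers $q\ge q_0$ and $d\ge q^4$, there is a $d$-regular bipartite graph $G$ with
\[
\chi'_s(G)\le qd\qquad\text{and}\qquad \chi'_{s,l}(G)\ge \frac1{35}\,qd\ln q .
\]
\end{theorem}

Thus $\chi'_{s,l}(G)/\chi'_s(G)\ge\frac1{35}\ln q$, which tends to infinity with $q$. We also extend the result to all larger distances.

\begin{theorem}\label{allt}
For every integer $t\ge2$ and every sufficiently large integer $m$, there is a bipartite graph $G$ with
\[
\chi'_t(G)=m\qquad\text{and}\qquad \chi'_{t,l}(G)\ge\frac{m\ln m}{100\,t}.
\]
\end{theorem}

The graph in Theorem~\ref{main} is a random abelian lift of $K_{d,d}$ that comes with a partition into $qd$ induced matchings. The square of its line graph is sparse. Nevertheless, every induced matching lies almost entirely in one member of the partition, so this square behaves under list coloring like a complete multipartite graph.

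Several ingredients have earlier sources. Strong edge-colorings in which adjacent vertices see exactly one common color appear in the covers of Kneser graphs studied in \cite{LMSkS}. The decomposition of an abelian lift by characters is standard; see \cite{ACKM}. Using first-level Fourier weight to show that an independent set is governed by one coordinate follows Alon, Dinur, Friedgut and Sudakov \cite{ADFS}. The choice of random lists follows Alon \cite{Alon}. For odd $t$, we follow \cite{KP,KPRY} in placing a complete multipartite graph inside a power.

\section{Construction}

We first define the graph $G_{q,d}$ used for Theorem~\ref{main} and describe its induced matchings. Then we define a simpler graph for the odd values of $t$ in Theorem~\ref{allt}. In the first part, $q$ is sufficiently large and $d\ge q^4$.

\begin{construction}\label{con1}
Let $\Gamma=\Z_q^d$, with coordinates indexed by $\Z_d$. For each pair $a,b\in\Z_d$, choose a vector $\sigma_{ab}\in\Gamma$ whose coordinate $a+b$ is zero and whose other coordinates are all nonzero. We call these vectors \emph{shifts}. The bipartite graph $G_{q,d}$ has sides
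\[
U=\{u(a,x):a\in\Z_d,\ x\in\Gamma\},\qquad V=\{v(b,x):b\in\Z_d,\ x\in\Gamma\},
\]
and $u(a,x)$ is adjacent to $v(b,x+\sigma_{ab})$ for every $b\in\Z_d$. Thus $G_{q,d}$ is $d$-regular, and each side has $n=dq^d$ vertices. Put $s=n/q$.

For $i\in\Z_d$ and $c\in\Z_q$, let
\[
U_{i,c}=\{u(a,x):x_i=c\},\qquad V_{i,c}=\{v(b,x):x_i=c\},
\]
and let $M_{i,c}$ be the set of all edges between $U_{i,c}$ and $V_{i,c}$.
\end{construction}

\begin{lemma}\label{planted}
For any choice of shifts, the $qd$ sets $M_{i,c}$ are induced matchings of size $s$, and they partition $E(G_{q,d})$.
\end{lemma}

\begin{proof}
The vectors $x$ and $x+\sigma_{ab}$ agree in coordinate $a+b$ and nowhere else. Hence every edge belongs to exactly one $M_{i,c}$. Also, each $u(a,x)\in U_{i,c}$ has exactly one neighbor in $V_{i,c}$, given by $b=i-a$, and the same holds with the sides exchanged. So $U_{i,c}\cup V_{i,c}$ induces a perfect matching, and $|U_{i,c}|=s$.
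\end{proof}

Next we choose the shifts. Let $\zeta$ be a primitive complex $q$th root of unity. For $\xi\in\Gamma$, put $\psi_\xi(x)=\zeta^{\xi\cdot x}$, and let $w(\xi)$ be the number of nonzero coordinates of $\xi$. Let $N_\xi$ be the $d\times d$ matrix with entries $N_\xi(a,b)=\psi_\xi(\sigma_{ab})$. Let $J$ be the all-ones matrix, put $\rho=-1/(q-1)$, and define
\[
R_\xi=\begin{cases}N_\xi-\rho^{w(\xi)}J&\text{if }w(\xi)\le1,\\ N_\xi&\text{if }w(\xi)\ge2.\end{cases}
\]
Norms of matrices are operator norms.

\begin{lemma}\label{shifts}
The shifts can be chosen so that $\|R_\xi\|\le dq^{-3/2}$ for all $\xi\in\Gamma$.
\end{lemma}

\begin{proof}
We always have $R_0=0$. Choose the nonzero coordinates of all shifts independently and uniformly from $\Z_q\setminus\{0\}$. Fix $\xi\ne0$, and let $S$ be its support and $w=|S|$. Then $\E N_\xi(a,b)=\rho^{|S\setminus\{a+b\}|}$, that is,
\[
\E N_\xi=\rho^wJ+(\rho^{w-1}-\rho^w)\sum_{i\in S}P_i,
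\]
where $P_i$ is the permutation matrix supported on the pairs with $a+b=i$. The second term has norm at most $w|\rho|^{w-1}(1+|\rho|)\le2$. If $w\ge2$, the first term has norm at most $d/(q-1)^2$. Hence
\[
\|\E R_\xi\|\le \frac{d}{(q-1)^2}+2\le\tfrac12dq^{-3/2}.
\]

It remains to bound $X_\xi=N_\xi-\E N_\xi$. The unit sphere of $\mathbb C^d$ has a $\frac14$-net $\mathcal N$ of size at most $9^{2d}$, and every matrix $X$ satisfies $\|X\|\le2\max_{y,z\in\mathcal N}\operatorname{Re}(y^*Xz)$; see \cite[Chapter 4]{Ver}. For fixed $y,z\in\mathcal N$, the number $\operatorname{Re}(y^*X_\xi z)$ is a sum of independent random variables of mean zero, indexed by $(a,b)$. The term indexed by $(a,b)$ ranges in an interval of length $2|y_a||z_b|$, and the squares of these lengths sum to $4$. Hoeffding's inequality gives
\[
\Pr\left(\operatorname{Re}(y^*X_\xi z)\ge\tfrac14dq^{-3/2}\right)\le\exp\left(-\frac{d^2}{32q^3}\right)\le\exp\left(-\frac{dq}{32}\right).
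\]
There are at most $q^d9^{4d}$ triples $(\xi,y,z)$, which is less than $\exp(dq/32)$ for large $q$. So with positive probability $\|X_\xi\|\le\frac12dq^{-3/2}$ for all $\xi$.
\end{proof}

From now on, the shifts are fixed as in Lemma~\ref{shifts}. We identify each of $U$ and $V$ with $\Z_d\times\Gamma$, equipped with the uniform measure. For a real function $f$ on this set and for $i\in\Z_d$, define $f_i:\Z_q\to\mathbb R$ by
\[
f_i(c)=\E[f\mid x_i=c]-\E f .
\]
Inner products and norms of functions on $\Z_q$ are taken with respect to the uniform measure. The random variables $f_i(x_i)$ are independent and have mean zero. They are the projections of $f$ onto mutually orthogonal subspaces, so
\begin{equation}\label{bessel}
\sum_i\|f_i\|^2\le\E f^2 .
\end{equation}

\begin{lemma}\label{mixing}
Let $A\subseteq U$ and $B\subseteq V$, and suppose that the edges between $A$ and $B$ form a matching. Let $f$ and $g$ be the indicator functions of $A$ and $B$, and put $\alpha=|A|/n$ and $\beta=|B|/n$. Then
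\[
\alpha\beta\le\frac1{q-1}\sum_i\langle f_i,g_i\rangle+2q^{-3/2}\sqrt{\alpha\beta}.
\]
\end{lemma}

\begin{proof}
Let $\hat f(\xi)\in\mathbb C^d$ be the vector whose entry $a$ is $\E_x[f(a,x)\overline{\psi_\xi(x)}]$, and define $\hat g(\xi)$ in the same way. By Parseval's identity, $\sum_\xi\|\hat f(\xi)\|^2=d\alpha$ and $\sum_\xi\|\hat g(\xi)\|^2=d\beta$. The number $e(A,B)$ of edges between $A$ and $B$ satisfies
\[
\frac{e(A,B)}{nd}=\frac1{d^2}\sum_{a,b}\E_x\big[f(a,x)g(b,x+\sigma_{ab})\big]
=\frac1{d^2}\sum_\xi\hat f(\xi)^*N_\xi\,\hat g(\xi).
\]

We split the last sum according to the definition of $R_\xi$. The term $\xi=0$ contributes $\alpha\beta$. For the nonzero $\xi$ supported on a single coordinate $i$, the averages of the entries of $\hat f(\xi)$ and $\hat g(\xi)$ are the nonconstant Fourier coefficients of $f_i$ and $g_i$. Thus the matrices $\rho J$ belonging to these $\xi$ contribute $\rho\langle f_i,g_i\rangle$. By Lemma~\ref{shifts} and the Cauchy--Schwarz inequality, the matrices $R_\xi$ contribute at most $q^{-3/2}\sqrt{\alpha\beta}$ in absolute value. Therefore
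\[
\frac{e(A,B)}{nd}\ge\alpha\beta-\frac1{q-1}\sum_i\langle f_i,g_i\rangle-q^{-3/2}\sqrt{\alpha\beta}.
\]
On the other hand, $e(A,B)\le\min\{|A|,|B|\}\le n\sqrt{\alpha\beta}$. Since $1/d\le q^{-3/2}$, the lemma follows.
\end{proof}

\begin{lemma}\label{pair}
Let $A$ and $B$ be as in Lemma~\ref{mixing}. Suppose that for some $i$ and $c$ either $A\subseteq U_{i,c}$ and $B\cap V_{i,c}=\emptyset$, or $B\subseteq V_{i,c}$ and $A\cap U_{i,c}=\emptyset$. Then $|A||B|\le16s^2/q$.
\end{lemma}

\begin{proof}
The inequality of Lemma~\ref{mixing} is symmetric in $A$ and $B$, so we consider only the first case. Here $f_i=q\alpha\mathbf 1_{\{c\}}-\alpha$ and $g_i(c)=-\beta$. Since $g_i$ has mean zero, $\langle f_i,g_i\rangle=-\alpha\beta\le0$.

Let $h$ be the conditional expectation of $f$ given all the coordinates $x_j$ with $j\ne i$. As $A\subseteq U_{i,c}$, we have $0\le h\le1/q$. Also $\E h=\alpha$, and $h_j=f_j$ for $j\neq i$. By \eqref{bessel},
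\[
\sum_{j\ne i}\|f_j\|^2\le\E h^2\le\frac\alpha q\qquad\text{and}\qquad\sum_{j}\|g_j\|^2\le\beta .
\]
Thus $\sum_j\langle f_j,g_j\rangle\le\sqrt{\alpha\beta/q}$, and Lemma~\ref{mixing} gives $\alpha\beta\le4q^{-3/2}\sqrt{\alpha\beta}$. Hence $\alpha\beta\le16q^{-3}$, which is the assertion because $n=qs$.
\end{proof}

We can now describe the induced matchings of $G_{q,d}$.

\begin{lemma}\label{stability}
Let $\varepsilon=q^{-1/7}$. For every induced matching $I$ of $G_{q,d}$, there are $i$ and $c$ such that $|I\setminus M_{i,c}|\le\varepsilon s$.
\end{lemma}

\begin{proof}
We may assume that $|I|>\varepsilon s$. Let $A\subseteq U$ and $B\subseteq V$ be the sets of ends of the edges of $I$, and let $f$ and $g$ be their indicator functions. Lemmas~\ref{mixing} and~\ref{pair} apply to $A$ and $B$, and also to their subsets. Put
\[
\alpha=\frac{|I|}n>\frac\varepsilon q,\qquad W=\sum_i\|f_i\|^2,\qquad\theta=\max_{i,c}\frac{|A\cap U_{i,c}|}{s}.
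\]

\medskip
\noindent\textbf{Claim 1.} $W\le2/q$ and $W/\alpha\ge\varepsilon^2/5$.

\medskip
By Lemma~\ref{mixing}, the Cauchy--Schwarz inequality and \eqref{bessel},
\begin{equation}\label{eqW}
\alpha^2\le\frac{\sqrt{W\alpha}}{q-1}+2q^{-3/2}\alpha .
\end{equation}
Since $W\le\alpha$, this gives $W\le\alpha\le\frac1{q-1}+2q^{-3/2}\le 2/q$. Moreover $\alpha>q^{-8/7}\ge4q^{-3/2}$, so the last term in \eqref{eqW} is at most $\alpha^2/2$. It follows that $W/\alpha\ge\alpha^2(q-1)^2/4\ge\varepsilon^2/5$. This proves Claim 1.

\medskip
\noindent\textbf{Claim 2.} $\theta\ge\varepsilon^3/16$.

\medskip
Both $\E[f\mid x_i=c]$ and $\alpha$ lie in $[0,\theta]$, so $|f_i(c)|\le\theta$ for all $i$ and $c$. Let $F=\sum_if_i(x_i)$. Then $\E[fF]=W$. Since the summands of $F$ are independent and have mean zero,
\[
\E F^4\le\sum_i\E f_i(x_i)^4+3W^2\le\theta^2W+3W^2 .
\]
H\"older's inequality gives $W^4\le\alpha^3(\theta^2W+3W^2)$. Thus, by Claim 1,
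\[
\theta^2\ge\Big(\frac W\alpha\Big)^3-3W\ge\frac{\varepsilon^6}{125}-\frac6q\ge\frac{\varepsilon^6}{256},
\]
where the last step uses that $\varepsilon^6=q^{-6/7}$ and $q$ is large. This proves Claim 2.

\medskip
Choose $i$ and $c$ with $|A\cap U_{i,c}|=\theta s$. Applying Lemma~\ref{pair} to $A\cap U_{i,c}$ and $B\setminus V_{i,c}$, we obtain
\[
|B\setminus V_{i,c}|\le\frac{16s}{q\theta}\le256\,q^{-4/7}s\le\frac{\varepsilon s}2 .
\]
Hence $|B\cap V_{i,c}|\ge\varepsilon s/2$. Applying Lemma~\ref{pair} to $A\setminus U_{i,c}$ and $B\cap V_{i,c}$, we obtain
\[
|A\setminus U_{i,c}|\le\frac{32s}{q\varepsilon}=32\,q^{-6/7}s\le\frac{\varepsilon s}2 .
\]
So at most $\varepsilon s$ edges of $I$ have an end outside $U_{i,c}\cup V_{i,c}$. All other edges of $I$ belong to $M_{i,c}$.
\end{proof}

For odd $t$, a complete multipartite graph can be placed in $\LG(G)^t$ directly.

\begin{construction}\label{con2}
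Let $t=2p+1\ge3$ and $r\ge2$. Put $k=\lceil r^{2/5}\rceil$ and $\lambda=\lceil\log_2r\rceil$, and let $\Omega$ be a set of $r$ binary strings of length $\lambda$. Start with $k$ disjoint copies of $K_{r,r}$. Copy $a\in\{1,\ldots,k\}$ has vertices $u_i^a$ and $v_j^a$ and edges $e_{ij}^a=u_i^av_j^a$, for $i,j\in\Omega$.

For each position $h\in\{1,\ldots,\lambda\}$ and each pair $a_0,a_1\in\{1,\ldots,k\}$, add a new vertex, called a \emph{hub}. For every $i\in\Omega$, join this hub by a new path of length $p$ to $u_i^{a_0}$ if bit $h$ of $i$ is $0$, and to $u_i^{a_1}$ if that bit is $1$. Add a second family of hubs and paths in the same way for the vertices $v_j^a$. The resulting graph $H_{t,r}$ is bipartite.
\end{construction}

\begin{lemma}\label{odd}
The edges $e_{ij}^a$ induce in $\LG(H_{t,r})^t$ a complete multipartite graph with $r^2$ parts of size $k$. Moreover, $\chi'_t(H_{t,r})\le r^2+2p\lambda k^2r$.
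\end{lemma}

\begin{proof}
If $i\ne i'$, then $i$ and $i'$ differ in some bit. So for all $a$ and $a'$, some hub is joined to both $u_i^a$ and $u_{i'}^{a'}$, and these two vertices have distance at most $2p$. The same holds for $v_j^a$ and $v_{j'}^{a'}$ when $j\ne j'$. Hence $e_{ij}^a$ and $e_{i'j'}^{a'}$ have distance at most $t$ whenever $(i,j)\ne(i',j')$.

A path of length at most $2p$ between two different copies of $K_{r,r}$ consists of two of the added paths meeting at a hub. Its ends therefore have the same letter, $u$ or $v$, and different subscripts. No such path joins an end of $e_{ij}^a$ to an end of $e_{ij}^{a'}$, so these edges have distance greater than $t$ when $a\neq a'$. This proves the first assertion.

For the second, give $e_{ij}^a$ the color $(i,j)$, and give a new color to each of the $2p\lambda k^2r$ other edges.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{allt}}

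The following lemma turns a description of the independent sets into a lower bound on the list chromatic number.

\begin{lemma}\label{lists}
There is $\varepsilon_0>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, $m\ge1/\varepsilon$ and $s\ge25\varepsilon^{-1}\ln^2m$. Let $H$ be a graph whose vertex set is partitioned into sets $Q_1,\ldots,Q_m$ of size $s$. Suppose that for every independent set $I$ there is $j$ with $|I\setminus Q_j|\le\varepsilon s$. Then
\[
\chi_l(H)\ge\tfrac15\,m\ln(1/\varepsilon).
\]
\end{lemma}

\begin{proof}
Put $k=\lfloor0.9\ln(1/\varepsilon)\rfloor$ and $\ell=\lfloor km/4\rfloor$. If $\varepsilon_0$ is small enough, then
\[
\ell\ge\tfrac15m\ln(1/\varepsilon),\qquad k\le\ell/2,\qquad 3^{-k}\ge\varepsilon^{0.99}>2k\varepsilon .
\]

Give each vertex an independent, uniformly random list of $\ell$ colors from $C=\{1,\ldots,2\ell\}$. A list avoids a fixed set $D\subseteq C$ of size at most $k$ with probability
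\[
\prod_{h=0}^{|D|-1}\frac{\ell-h}{2\ell-h}\ge3^{-k}.
\]
By the Chernoff bound, the probability that fewer than $3^{-k}s/2$ vertices of a given $Q_j$ have lists avoiding $D$ is at most
\[
\exp(-3^{-k}s/8)<\exp(-3\ln^2m).
\]
There are at most $m(2\ell+1)^k\le\exp(3\ln^2m)$ pairs $(j,D)$. We may therefore fix the lists so that, for every $j$ and every $D$ with $|D|\le k$, at least $3^{-k}s/2$ vertices of $Q_j$ have lists avoiding $D$.

Suppose that $H$ has a proper coloring from these lists. For each color $c\in C$, choose an index $j(c)$ such that at most $\varepsilon s$ vertices of color $c$ lie outside $Q_{j(c)}$. Call those vertices \emph{exceptional}. The total number of exceptional vertices is at most $2\ell\varepsilon s\le km\varepsilon s/2$.

Let $D_j=\{c:j(c)=j\}$. Since $\sum_j|D_j|=2\ell\le km/2$, at least $m/2$ indices $j$ satisfy $|D_j|\le k$. Every vertex of $Q_j$ whose list avoids $D_j$ is exceptional. Hence
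\[
\frac m2\cdot\frac{3^{-k}s}2\le\frac{km\varepsilon s}2 .
\]
This says that $3^{-k}\le2k\varepsilon$, a contradiction. Thus $\chi_l(H)>\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G=G_{q,d}$. By Lemma~\ref{planted}, we have $\chi'_s(G)\le qd$. By Lemma~\ref{stability}, the graph $\LG(G)^2$ with the partition $\{M_{i,c}\}$ satisfies the hypotheses of Lemma~\ref{lists} with
\[
m=qd,\qquad s=dq^{d-1},\qquad\varepsilon=q^{-1/7},
\]
provided that $q$ is large. Hence $\chi'_{s,l}(G)\ge\frac1{35}qd\ln q$.
\end{proof}

To pass from distance $2$ to any even distance, we subdivide edges.

\begin{lemma}\label{subdiv}
Let $G$ be bipartite, let $p\ge1$, and let $G'$ be obtained by replacing every edge of $G$ by a path of length $p$. Then $G'$ is bipartite, and
\[
\chi'_{2p}(G')\le p\,\chi'_s(G),\qquad\chi'_{2p,l}(G')\ge\chi'_{s,l}(G).
\]
\end{lemma}

\begin{proof}
Every cycle of $G'$ has even length. Let $U$ and $V$ be the sides of $G$, and number the edges of each path $1,\ldots,p$ starting from its end in $U$. For both inequalities, it suffices to show that for each $h$ the edges numbered $h$ induce a copy of $\LG(G)^2$ in $\LG(G')^{2p}$.

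Let $uv$ and $u'v'$ be distinct edges of $G$, with $u,u'\in U$. The least distance in $G'$ between ends of their $h$th edges is the minimum of
\[
2(h-1)+p\,d_G(u,u'),\qquad 2(p-h)+p\,d_G(v,v'),
\]
\[
p-1+p\,d_G(u,v'),\qquad p-1+p\,d_G(v,u').
\]
When finite, the first two distances in $G$ are even and the last two are odd. So the minimum is at most $2p-1$ if and only if $u=u'$, or $v=v'$, or $uv'\in E(G)$, or $u'v\in E(G)$. This is exactly adjacency in $\LG(G)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allt}]
Fix $t$ and let $m$ tend to infinity. It suffices to find a bipartite graph with $\chi'_t\le m$ and the required lower bound on $\chi'_{t,l}$, since adding a disjoint star with $m$ edges makes $\chi'_t$ equal to $m$.

\medskip
\noindent\textbf{Case 1.} $t=2p$ is even.

Let $q=\lfloor(m/p)^{1/5}\rfloor$ and $d=q^4$. Apply Lemma~\ref{subdiv} to the graph given by Theorem~\ref{main}. The resulting graph $G'$ satisfies $\chi'_t(G')\le pq^5\le m$ and
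\[
\chi'_{t,l}(G')\ge\frac{q^5\ln q}{35}=(1-o(1))\frac{m\ln m}{175\,p}\ge\frac{m\ln m}{100\,t}.
\]

\medskip
\noindent\textbf{Case 2.} $t=2p+1$ is odd.

In Construction~\ref{con2} we have $2p\lambda k^2r=O(r^{9/5}\ln r)$. So by Lemma~\ref{odd} we can choose $r$ with $r^2=(1-o(1))m$ and $\chi'_t(H_{t,r})\le m$. Every independent set of the complete multipartite graph in Lemma~\ref{odd} lies in one part. It has $r^2$ parts of size $k\ge r^{2/5}$, so Lemma~\ref{lists} applies to it with $\varepsilon=r^{-1/3}$. Therefore
\[
\chi'_{t,l}(H_{t,r})\ge\frac{r^2\ln r}{15}=(1-o(1))\frac{m\ln m}{30}\ge\frac{m\ln m}{100\,t}.\qedhere
\]
\end{proof}

\section{Remark}

We have not optimized the constants, and we do not prove a matching upper bound. Greedy coloring gives $\chi'_{s,l}(G)\le2\chi'_s(G)^2$, because the maximum degree of $G$ is at most $\chi'_s(G)$.

Every $d$-regular graph satisfies $\chi'_s\ge2d-1$. The graphs of Theorem~\ref{main} are within a factor $q$ of this bound, but our lower bound on the ratio grows only with $q$. It would be interesting to know what happens at the extreme.

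\begin{question}
Is there a constant $C$ such that every $d$-regular graph $G$ with $\chi'_s(G)=2d-1$ satisfies $\chi'_{s,l}(G)\le Cd$?
\end{question}

For odd $t$, the constant obtained in Case 2 does not depend on $t$. For even $t$, subdividing the edges costs a factor proportional to $t$.

\begin{question}
Can the constant $1/(100t)$ in Theorem~\ref{allt} be replaced by a positive constant independent of $t$?
\end{question}

\end{document}
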